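\documentclass[a4paper,11pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\CC}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\mt}{\widetilde M}
\newcommand{\ft}{\widetilde f}
\newcommand{\F}{\widetilde{\cF}}

\title[Invariant sets via topological dimension]{Invariant sets in hyperbolic 3-manifolds via topological dimension}
\author{Claude}
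\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Gomes, Martinchich and Potrie on invariant sets for homeomorphisms of closed hyperbolic 3-manifolds. Their central result, on homeomorphisms with positive speed against a uniform foliation, was obtained by comparison with a regulating pseudo-Anosov flow. We use no such flow: the geodesics which shadow orbits form a set of dimension at most two, and a degree argument then produces the required connected sets. We also show that every quasi-geodesic homeomorphism has uncountably many disjoint compact invariant sets.
\end{abstract}

\maketitle

\section{Introduction}

A homeomorphism homotopic to the identity can be studied through the way its orbits travel in the universal cover. On surfaces this is the subject of rotation theory. On closed hyperbolic 3-manifolds, Frankel \cite{Frankel} showed that quasi-geodesic flows have closed orbits, and Gomes, Martinchich and Potrie \cite{GMP} took up the case of homeomorphisms, asking whether a minimal one can have an orbit that escapes at linear speed. The purpose of this paper is to give simpler proofs of their three main theorems, above all of Theorem~\ref{teoC}.

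Throughout, $M=\HH^3/\Gamma$ is a closed hyperbolic 3-manifold, $\pi:\mt=\HH^3\to M$ is the covering map and $f:M\to M$ is a homeomorphism homotopic to the identity. Lifting the homotopy gives the \emph{good lift} $\ft$, which commutes with $\Gamma$. One calls $f$ \emph{quasi-geodesic} if for some $\lambda>1$
\begin{equation}\label{eq:QG}
\lambda^{-1}n-\lambda<d(\ft^n(x),x)<\lambda n+\lambda \qquad (x\in\mt,\ n>0).
\end{equation}
The upper bound always holds for large $\lambda$, since $D:=\sup_x d(\ft(x),x)$ is finite.

\begin{thmintro}\label{teoA}
If $f$ satisfies \eqref{eq:QG}, then it has uncountably many pairwise disjoint non-empty compact invariant sets, and its topological entropy is at least $1/\lambda$.
\end{thmintro}

The conclusion of \cite[Theorem A]{GMP} is that there are infinitely many such sets and that the entropy is positive. For minimal homeomorphisms one deduces:

\begin{thmintro}\label{teoB}
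If $f$ is minimal, then $\liminf_{n\to+\infty}\frac1n d(\ft^n(x),x)=0$ whenever $\pi(x)$ belongs to a certain dense $G_\delta$ subset of $M$.
\end{thmintro}

The hardest result of \cite{GMP} concerns the shape of the invariant sets. A foliation $\cF$ of $M$ is \emph{uniform $\RR$-covered} if the leaves of its lift $\F$ are properly embedded planes, any two of them are at finite Hausdorff distance, and the leaf space is homeomorphic to $\RR$. Let $h:\mt\to\RR$ be the projection to the leaf space. Then $f$ has \emph{positive escape rate with respect to $\cF$} if $\limsup_{n\to+\infty}h(\ft^n(x))=+\infty$ for all $x\in\mt$.

\begin{thmintro}\label{teoC}
Suppose that $f$ has positive escape rate with respect to a uniform $\RR$-covered foliation $\cF$. Then there are uncountably many pairwise disjoint compact $f$-invariant sets $K$ such that some connected component of $\pi^{-1}(K)$ meets every leaf of $\F$ in a non-empty compact set.
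\end{thmintro}

The proof in \cite{GMP}, the only earlier one we know of, follows the approach of \cite{Handel,BFFP}. It starts from the regulating pseudo-Anosov flow of Thurston, Calegari and Fenley \cite{Thurston,CalegariR,Fenley}, and uses Candel's uniformization theorem to control its stable and unstable lines inside the leaves. Trapping regions then give an invariant set near each regular periodic orbit, and Markov partitions lead to uncountably many sets.

None of these tools is needed here. We observe that the forward and the backward endpoints of orbits form two disjoint dense subsets of $\partial\HH^3$. Each has empty interior, so the set $Y$ of geodesics shadowing orbits has dimension at most two. Up to a bounded error, the identity of $\HH^3$ factors through $Y\times\RR$, which has dimension at most three. This forces a non-zero local degree over a large subset of $Y$, and over each geodesic of this subset there is a connected set joining its two ends. We rely only on basic hyperbolic geometry and on the textbook facts listed in \S\ref{ss.dim}. What this approach does not recover is the indexing of invariant sets by orbits of the pseudo-Anosov flow, which \cite{GMP} obtains on the way to Theorem~\ref{teoC}.

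Several ingredients come from earlier work. The endpoint maps were used for flows in \cite{CalegariQG,Frankel}, and pulling back invariant sets of the geodesic flow by them is the strategy of \cite[\S3]{GMP}. The two sets of endpoints form a \emph{zipper} in the sense of Calegari and Loukidou \cite{CL}, who show that such sets are trees for a finer topology and relate them to pseudo-Anosov flows in \cite{CL2}. Products of two trees appear in global shadowing on surfaces in \cite{Fathi,RRU}. Extracting a continuum from a non-zero degree is the Leray--Schauder continuation principle (see \cite{Browder}). The step which seems to be new is to combine this principle with the dimension bound, in place of a model flow. Other credits are given where they are relevant.

In \S\ref{s.prelim} we state the three intermediate results. Theorem~\ref{teoA} is proved in \S\ref{s.QG}, Theorem~\ref{teoB} in \S\ref{s.B} and Theorem~\ref{teoC} in \S\ref{s.fol}. In \S\ref{s.further} we give a version of Theorem~\ref{teoC} without foliations.

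\section{Precise statements and preliminaries}\label{s.prelim}

\subsection{The space of geodesics}
Fix $o\in\mt$. Let $\cG$ be the space of oriented geodesics of $\HH^3$, identified with the space of pairs $g=(g^-,g^+)$ of distinct points of $\partial\HH^3$. We parametrize each $g$ by arc length, with $g(0)$ the point closest to $o$. Then $(g,s)\mapsto g'(s)$ identifies $\cG\times\RR$ with $T^1\mt$, and the map $p(g,s)=g(s)$ is proper.

Closed $\Gamma$-invariant subsets of $\cG$ correspond to compact invariant sets of the geodesic flow in $T^1M$. We call one \emph{minimal} if it corresponds to a minimal set of this flow. Distinct minimal sets are disjoint. A \emph{continuum} is a non-empty compact connected set, and it is \emph{non-trivial} if it is not a point.

\begin{prop}\label{p.many}
If a closed $\Gamma$-invariant set $S\subset\cG$ contains a non-trivial continuum, then it contains uncountably many minimal sets.
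\end{prop}

\subsection{The quasi-geodesic case}
We use the Morse lemma in the following form (see \cite[Chapter III.H]{BH}). For each $\lambda>1$ there is $R>0$ such that, if a sequence $(x_n)_{n\in\ZZ}$ in $\HH^3$ satisfies $\lambda^{-1}|n-m|-\lambda\le d(x_n,x_m)\le\lambda|n-m|+\lambda$, then it is at Hausdorff distance at most $R$ from some $g\in\cG$, and $x_n\to g^\pm$ as $n\to\pm\infty$.

If $f$ is quasi-geodesic, let $e(x)=(e^-(x),e^+(x))\in\cG$ be the geodesic associated in this way to the $\ft$-orbit of $x$, and put
\[
Y=e(\mt),\qquad Z^\pm=e^\pm(\mt).
\]
The \emph{fiber} $e^{-1}(g)$ lies within distance $R$ of $g$. We say that it is \emph{long} if it has a connected subset accumulating on both $g^-$ and $g^+$.

\begin{theorem}\label{t.degree}
Let $f$ be quasi-geodesic and assume that $\dim Y\le2$. Then there is a closed $\Gamma$-invariant set $S\subset Y$, containing a non-trivial continuum, such that $e^{-1}(g)$ is long for every $g\in S$.
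\end{theorem}

\subsection{$\RR$-covered foliations}
The foliation enters only through the next statement.

\begin{prop}\label{p.fol}
Under the hypotheses of Theorem~\ref{teoC}:
\begin{enumerate}[label={\upshape(\roman*)}]
\item $f$ is quasi-geodesic;
\item if $g\in Y$, $s_k\to\pm\infty$ and $d(z_k,g(s_k))\le R$, then $h(z_k)\to\pm\infty$;
\item $Z^-\cap Z^+=\emptyset$ and $\dim Y\le 2$.
\end{enumerate}
\end{prop}

\subsection{Dimension and cohomology}\label{ss.dim}
All spaces are separable and metrizable, and $\dim$ is the topological dimension. For the following see \cite[Chapters II--IV]{HW}.

\begin{fact}\label{f.dim}
Dimension is monotone under inclusion, and $\dim(A\times B)\le\dim A+\dim B$ if $B\ne\emptyset$. A subset of the $2$-sphere with empty interior has dimension at most $1$. A locally compact space containing no non-trivial continuum has dimension at most $0$, and in particular is totally disconnected.
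\end{fact}

We write $H^*_c$ for \v{C}ech (equivalently, sheaf) cohomology with compact supports and integer coefficients. For the following see \cite[Chapter II]{Bredon}.

\begin{fact}\label{f.coh}
Let $X$ be locally compact and let $U,V\subset X$ be open.
\begin{enumerate}[label={\upshape(\roman*)}]
\item $H_c^*$ is contravariant for proper maps and invariant under proper homotopies. Moreover $H^3_c(\RR^3)=\ZZ$ and $H^*_c(X\times[0,\infty))=0$.
\item Extension by zero and restriction fit into exact sequences
\begin{gather*}
H^k_c(U)\to H^k_c(X)\to H^k_c(X\setminus U),\\
H^k_c(U)\oplus H^k_c(V)\to H^k_c(U\cup V)\to H^{k+1}_c(U\cap V).
\end{gather*}
\item Every class in $H^k_c(X)$ comes from a relatively compact open subset of $X$.
\item $H^k_c(X)=0$ for $k>\dim X$.
\end{enumerate}
\end{fact}

We also recall that if two points of a compact space lie in different components, then the space is the disjoint union of two compact sets, each containing one of the points.

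\section{Quasi-geodesic homeomorphisms}\label{s.QG}

Here we prove Proposition~\ref{p.many} and Theorem~\ref{teoA}. We assume that $f$ satisfies \eqref{eq:QG}.

\subsection{The shadowing map}
View $\HH^3$ as the unit ball centered at $o$, and let $|\cdot|$ be the Euclidean norm. A hyperbolic unit vector at $x$ has Euclidean norm at most $2\exp(-d(o,x))$, so
\begin{equation}\label{eq:ball}
|x-y|\le 2\,d(x,y)\exp\big(d(x,y)-d(o,x)\big).
\end{equation}
Apply this to consecutive points of an orbit and sum the resulting geometric series. For each compact set $A\subset\mt$ we get a constant $C_A$ such that
\begin{equation}\label{eq:conv}
|\ft^{\pm n}(x)-e^\pm(x)|\le C_A\exp(-n/\lambda)\qquad(x\in A,\ n\ge0).
\end{equation}

\begin{lemma}\label{l.e}
The map $e$ is continuous and $\Gamma$-equivariant, and $e\circ\ft=e$. The set $Y$ is closed in $\cG$, and $Z^-$ and $Z^+$ are dense in $\partial\HH^3$.
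\end{lemma}

\begin{proof}
Continuity follows from \eqref{eq:conv}, and the invariance properties from the definition. The geodesics of $Y$ meeting a ball $B(o,r)$ belong to the compact subset $e(\overline B(o,r+R))$ of $Y$, so $Y$ is closed. The sets $Z^\pm$ are dense because all $\Gamma$-orbits in $\partial\HH^3$ are.
\end{proof}

Thus each minimal set $N\subset Y$ gives a non-empty compact $f$-invariant set
\[
K_N=\pi(e^{-1}(N)),\qquad\text{with}\quad \pi^{-1}(K_N)=e^{-1}(N),
\]
and distinct minimal sets give disjoint sets $K_N$.

\subsection{Invariant subsets}
Using a continuum to find an orbit that avoids given points is an idea of Ma\~n\'e \cite{Mane}, which yields infinitely many minimal sets in \cite{AR,GMP}. Avoiding countably many points at once is typical of Schmidt games (see \cite{Weil} for geodesic rays). The following proof is a simple instance of the potential method of \cite{FSU}.

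\begin{lemma}\label{l.avoid}
Let $C\subset\partial\HH^3$ be a non-trivial continuum and let $P\subset M$ be countable. There is $\xi\in C$ such that, whenever $g^+=\xi$, the curve $\pi(g(s))$ accumulates on no point of $P$ as $s\to+\infty$.
\end{lemma}

\begin{proof}
Use the model $\CC\times(0,\infty)$, with $0,\infty\in C$. Being connected, $C$ meets every circle centered at a point of $C\cap\CC$. Take a finite measure on $M$ with an atom at each point of $P$, and let $\mu$ be its $\Gamma$-invariant lift. Put $r_n=5^{-n}$ and $I_n=(r_{n+1},r_n]$. The boxes $\Delta\times I_n$, where $n\ge0$ and $\Delta$ is a closed disk of radius $r_n$, are bounded and mutually isometric. As $M$ is compact, their measures have a common bound $b$. Define measures on $\CC$ by
\[
\Phi_n(E)=\sum_{k=0}^n(3/2)^{n-k}\mu(E\times I_k).
\]

We construct closed disks $\Delta_n$ of radius $r_n$ and center $\xi_n\in C$ with $\Phi_n(\Delta_n)\le4b$, starting from $\xi_0=0$. Given $\xi_n$, pick $\xi'\in C$ with $|\xi'-\xi_n|=r_n/2$. The disks of radius $r_{n+1}$ about $\xi_n$ and $\xi'$ are disjoint and lie in $\Delta_n$. Let $\Delta_{n+1}$ be one of them with $\Phi_n(\Delta_{n+1})\le2b$. Then
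\[
\Phi_{n+1}(\Delta_{n+1})=\tfrac32\Phi_n(\Delta_{n+1})+\mu(\Delta_{n+1}\times I_{n+1})\le4b.
\]
The centers converge to some $\xi\in C$ with $|\xi-\xi_n|\le5r_n/8$, so $\Delta_n$ contains the disk of radius $r_n/4$ about $\xi$.

Given $q\in P$, choose $j\ge0$ such that the atom at $q$ has mass greater than $4b(2/3)^j$. The bound on $\Phi_{k+j}(\Delta_{k+j})$ gives $\mu(\Delta_{k+j}\times I_k)\le4b(2/3)^j$ for all $k\geq0$. Hence no lift of $q$ lies in
\[
\bigcup_{k\ge0}\Delta_{k+j}\times I_k\ \supset\ \{(z,y): 0<y\le1,\ |z-\xi|\le5^{-j}y/4\}.
\]
This cone contains a neighborhood of fixed hyperbolic radius of a vertical ray ending at $\xi$, and the distance from $g(s)$ to that ray tends to $0$ if $g^+=\xi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.many}]
Reversing all geodesics if necessary, we may assume that the forward endpoints of the given continuum form a non-trivial continuum $C$. Let $\Lambda\subset T^1M$ correspond to $S$, and suppose that it has only countably many minimal sets. Choose a vector in each, and let $P$ be the set of their base points. Take $\xi$ from Lemma~\ref{l.avoid} and $g\in S$ with $g^+=\xi$. The $\omega$-limit set of the corresponding orbit in $\Lambda$ contains a minimal set, and hence a vector based at a point of $P$. This contradicts the choice of $\xi$.
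\end{proof}

\subsection{Topological entropy}
The entropy bound is a count of separated orbits in the universal cover, in the spirit of \cite{Manning}.

\begin{proof}[Proof of Theorem~\ref{teoA}]
Choose $\rho>0$ such that $\pi$ preserves distances smaller than $\rho$, and $\eps\in(0,\rho)$ such that $d(x,y)\le\eps$ implies $d(\ft(x),\ft(y))<\rho$. By Lemma~\ref{l.e} the map $e^+$ is not constant, so it is not constant on some segment $A$ of length at most $\eps$. Then $e(A)\subset Y$ is a non-trivial continuum, and Proposition~\ref{p.many} gives uncountably many disjoint sets $K_N$.

Suppose that $x,y\in A$ and that the $f$-orbits of $\pi(x)$ and $\pi(y)$ are within distance $\eps$ at times $0,\dots,n$. By induction the same is true for the $\ft$-orbits of $x$ and $y$. From \eqref{eq:ball} and \eqref{eq:conv} we get
\[
|e^+(x)-e^+(y)|<\eta_n:=C\exp(-n/\lambda),
\]
with $C$ independent of $x,y,n$. The connected set $e^+(A)$ has diameter $\delta>0$, so it contains at least $\delta/\eta_n$ points at mutual distances at least $\eta_n$. Choosing a preimage in $A$ of each, we obtain at least $(\delta/C)\exp(n/\lambda)$ orbits of $f$ which are pairwise $\eps$-separated by time $n$. So the entropy is at least $1/\lambda$.
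\end{proof}

\section{Proof of Theorem \ref{teoB}}\label{s.B}

A direct Baire argument replaces the passage to linear cocycles in \cite[\S4]{GMP}. Define continuous functions on $M$ by $\varphi_n(\pi(x))=d(\ft^n(x),x)$. The sets
\[
O_k=\{q\in M:\varphi_n(q)<n/k\text{ for some }n\ge k\},\qquad k\geq1,
\]
are open, and $\liminf_n\varphi_n/n=0$ on their intersection. It suffices to show that each is dense.

Suppose that $O_k$ misses a non-empty open set $V$. By minimality and compactness there is $J$ such that every $q\in M$ satisfies $f^j(q)\in V$ for some $0\le j\le J$. For $n\ge k+J$ this gives
\[
\varphi_n(q)\ge\varphi_{n-j}(f^j(q))-jD\ge(n-J)/k-JD.
\]
So $f$ is quasi-geodesic, and by Theorem~\ref{teoA} it is not minimal, a contradiction. \qed

\section{Positive escape rate against a foliation}\label{s.fol}

We prove Proposition~\ref{p.fol}, then Theorem~\ref{t.degree}, and deduce Theorem~\ref{teoC}.

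\subsection{The quasi-geodesic property and the dimension bound}
Assume the hypotheses of Theorem~\ref{teoC}. The group $\Gamma$ acts on the leaf space $\RR$ by homeomorphisms, and $h$ is equivariant. The next lemma is known from Thurston's theory of uniform foliations \cite{Thurston}; we prove it from the definition.

\begin{lemma}\label{l.wall}
There are $a<b$ such that $d(x,y)\ge1$ whenever $h(x)=a$ and $h(y)=b$.
\end{lemma}

\begin{proof}
Let $r=\operatorname{diam}M+1$ and consider the compact interval $I=h(\overline B(o,r))$. We claim that $h^{-1}(I)$ does not contain arbitrarily large balls. Otherwise there are $\gamma_n\in\Gamma$ with $\overline B(\gamma_no,r+n)\subset h^{-1}(I)$, and in particular $\gamma_nI\subset I$. Put $\beta_n=\gamma_1\cdots\gamma_n$. The intervals $\beta_nI$ are nested, so they have a common point $c$. The leaf $h^{-1}(c)$ meets $\overline B(\beta_no,r)$ for every $n$, while
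\[
\overline B(\beta_no,r+n)\subset h^{-1}(\beta_{n-1}I)\subset h^{-1}(I).
\]
This leaf is thus at infinite Hausdorff distance from any leaf outside $h^{-1}(I)$, contrary to uniformity.

Now take $\rho$ such that $h^{-1}(I)$ contains no ball of radius $\rho$, and let $[a,b]=h(\overline B(o,\rho))$. If $h(x)=a$, $h(y)=b$ and $d(x,y)<1$, some $\gamma\in\Gamma$ takes both $x$ and $y$ into $\overline B(o,r)$. Then $\gamma[a,b]\subset I$, so $\overline B(\gamma o,\rho)\subset h^{-1}(I)$, a contradiction.
\end{proof}

Call the intervals $\gamma[a,b]$, $\gamma\in\Gamma$, \emph{walls}. Let $\nu(x,y)$ be the largest number of pairwise disjoint walls in $[h(x),h(y)]$, with $\nu(x,y)=0$ if $h(y)<h(x)$. Then
\begin{equation}\label{eq:nu}
\nu(x,y)\le d(x,y),\qquad \nu(x,z)\le\nu(x,y)+\nu(y,z)+1.
\end{equation}
The first inequality holds because a path needs length at least $1$ to cross the preimage of a wall. The second holds because at most one wall of a disjoint family contains $h(y)$. Consequently, moving either argument a distance $\rho$ changes $\nu$ by at most $\rho+1$.

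\begin{lemma}\label{l.speed}
There are $J,C>0$ such that $\nu(x,\ft^n(x))\ge n/J-C$ for all $x\in\mt$ and $n\ge0$.
\end{lemma}

\begin{proof}
Let $\Gamma_0\subset\Gamma$ be the subgroup, of index at most two, that preserves the orientation of $\RR$. It is the fundamental group of a closed aspherical 3-manifold, so $H_3(\Gamma_0;\ZZ/2)\ne0$ and it cannot act freely and properly on a plane. Hence it fixes no leaf. Its orbits in $\RR$ are therefore unbounded above, since a finite supremum would be fixed.

So for each $x$ there is a wall strictly above $h(x)$, and by hypothesis this wall is strictly below $h(\ft^j(x))$ for some $j\ge1$. The same $j$ works for points near $x$ and for their $\Gamma_0$-translates. As $\mt/\Gamma_0$ is compact, we can always take $j\le J$, for some constant $J$.

Repeating this along the orbit of $x$, we find $m$ with $n-J<m\le n$ and $\nu(x,\ft^m(x))\ge m/J$. Since $d(\ft^m(x),\ft^n(x))\le JD$, the lemma holds with $C=JD+2$.
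\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.fol}]
Item (i) follows from Lemma~\ref{l.speed} and \eqref{eq:nu}.

For (ii), write $g=e(x)$ and choose $n_k\in\ZZ$ with $d(z_k,\ft^{n_k}(x))\le2R$. If $s_k\to+\infty$, then $\ft^{n_k}(x)\to g^+$, so $n_k\to+\infty$ and Lemma~\ref{l.speed} gives $\nu(x,z_k)\to\infty$. By \eqref{eq:nu} the number of disjoint walls in any given bounded interval is bounded, so $h(z_k)\to+\infty$. If $s_k\to-\infty$, then $n_k\to-\infty$. The lemma applied at $\ft^{n_k}(x)$ gives $\nu(z_k,x)\to\infty$, so $h(z_k)\to-\infty$.

For (iii), suppose that $g_1,g_2\in Y$ and $g_1^+=g_2^-$. Then $d(g_1(s),g_2(s_0-s))\to0$ as $s\to+\infty$, for some $s_0$. By (ii), $h(g_1(s))$ tends both to $+\infty$ and to $-\infty$, which is absurd. So $Z^-$ and $Z^+$ are disjoint. Both are dense, hence both have empty interior. Since $Y\subset Z^-\times Z^+$, Fact~\ref{f.dim} gives $\dim Y\le2$.
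\end{proof}

\subsection{Existence of long fibers}
In this subsection we only assume that $f$ is quasi-geodesic and that $\dim Y\le2$. Let
\[
\sigma=(e,t):\mt\to Y\times\RR\subset T^1\mt
\]
send $x$ to the unit tangent vector of the geodesic $e(x)$ at its point closest to $x$. This map is continuous and $\Gamma$-equivariant, and $d(p(\sigma(x)),x)\le R$. Hence $\sigma$ is proper, and $p\circ\sigma$ is properly homotopic to the identity along geodesic segments. As $Y$ is closed, $p$ is proper on $Y\times\RR$. It follows that $\sigma^*p^*$ is the identity, and so
\begin{equation}\label{eq:deg}
\sigma^*:H^3_c(Y\times\RR)\to H^3_c(\mt)=\ZZ\quad\text{is not zero.}
\end{equation}
Call an open set $U\subset Y$ \emph{negligible} if $\sigma^*$ vanishes on the image of $H^3_c(U\times\RR)$.

\begin{lemma}\label{l.union}
Any union of negligible sets is negligible.
\end{lemma}

\begin{proof}
For open sets $U,V\subset Y$ we have $\dim((U\cap V)\times\RR)\le3$, so $H^4_c((U\cap V)\times\RR)=0$. By Fact~\ref{f.coh}(ii), the map
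\[
H^3_c(U\times\RR)\oplus H^3_c(V\times\RR)\to H^3_c((U\cup V)\times\RR)
\]
is onto. This settles finite unions, and Fact~\ref{f.coh}(iii) reduces arbitrary unions to finite ones.
\end{proof}

\begin{lemma}\label{l.short}
If $g\in Y$ and the fiber $F=e^{-1}(g)$ is not long, then $g$ has a negligible neighborhood.
\end{lemma}

\begin{proof}
The set $\widehat F=F\cup\{g^-,g^+\}$ is compact in $\HH^3\cup\partial\HH^3$. We first check, by a classical argument on irreducible continua (cf.\ \cite[\S48]{Kuratowski}), that $g^-$ and $g^+$ lie in different components of $\widehat F$. If not, Zorn's lemma gives a continuum $Q\subset\widehat F$ which is minimal among those containing both points. The set $Q\cap F$ accumulates on both, and $F$ is not long, so $Q\cap F$ is a disjoint union of two non-empty relatively closed sets $A_1,A_2$. Each $A_i\cup\{g^-,g^+\}$ is a proper compact subset of $Q$. By minimality, it splits into disjoint compact sets $A_i^-\ni g^-$ and $A_i^+\ni g^+$. But then $A_1^-\cup A_2^-$ and $A_1^+\cup A_2^+$ disconnect $Q$.

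We can therefore split $\widehat F$ into disjoint compact sets $F^-\ni g^-$ and $F^+\ni g^+$. For some $m>0$ we have $t<m$ on $F^-\cap F$ and $t>-m$ on $F^+\cap F$. Take a continuous function $u:\mt\to[-m,m]$ equal to $\pm m$ on $F^\pm\cap F$. Then $t+u$ does not vanish on $F$, so the map $\sigma'=(e,t+u)$ omits the point $(g,0)$.

Since $u$ is bounded, the maps $(e,t+su)$, $s\in[0,1]$, form a proper homotopy from $\sigma$ to $\sigma'$. In particular $\sigma'$ has closed image, and so it omits a set $V=U\times(-\eps,\eps)$, with $U$ an open neighborhood of $g$ in $Y$. Thus $\sigma^*=(\sigma')^*$ factors through restriction to the complement of $V$, and it vanishes on the image of $H^3_c(V)$. Finally, $(U\times\RR)\setminus V$ consists of two copies of $U\times[0,\infty)$, so $H^3_c(V)\to H^3_c(U\times\RR)$ is onto by Fact~\ref{f.coh}(i) and (ii). Hence $U$ is negligible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.degree}]
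Let $U$ be the union of all negligible sets, and let $S=Y\setminus U$. This set is closed, and it is $\Gamma$-invariant because $\sigma$ is equivariant. By Lemma~\ref{l.short}, all fibers over $S$ are long.

Suppose that $S$ contains no non-trivial continuum. Then $\dim(S\times\RR)\le1$ by Fact~\ref{f.dim}, so $H^3_c(S\times\RR)=0$ and $H^3_c(U\times\RR)\to H^3_c(Y\times\RR)$ is onto. As $U$ is negligible by Lemma~\ref{l.union}, this contradicts \eqref{eq:deg}.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{teoC}]
By Proposition~\ref{p.fol}, $f$ is quasi-geodesic and $\dim Y\le2$. Let $S$ be given by Theorem~\ref{t.degree}. By Proposition~\ref{p.many} it contains uncountably many minimal sets $N$, and the corresponding compact invariant sets $K_N$ are pairwise disjoint.

Fix such an $N$ and a geodesic $g\in N$. Since $e^{-1}(g)$ is long, it has a connected subset accumulating on $g^-$ and $g^+$. Let $T$ be the component of $\pi^{-1}(K_N)=e^{-1}(N)$ containing this subset. Proposition~\ref{p.many}, applied to $N$ itself, shows that $N$ contains no non-trivial continuum. By Fact~\ref{f.dim} it is totally disconnected, and so $e(T)=\{g\}$.

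Thus every $x\in T$ is within distance $R$ of $g(t(x))$, and $t$ is unbounded above and below on $T$. By Proposition~\ref{p.fol}(ii), $h(x)\to\pm\infty$ as $t(x)\to\pm\infty$ with $x\in T$. The connected set $h(T)$ is therefore all of $\RR$, which means that $T$ meets every leaf $L$ of $\F$. For the same reason $t$ is bounded on $T\cap L$. So this closed set is bounded, hence compact.
\end{proof}

\section{Beyond foliations and a problem}\label{s.further}

The dimension bound holds under a much weaker assumption than that of Theorem~\ref{teoC}.

\begin{coro}\label{c.general}
Let $f$ be quasi-geodesic with $Y\ne\cG$. Then there are uncountably many pairwise disjoint compact $f$-invariant sets $K$ such that some component of $\pi^{-1}(K)$ lies within distance $R$ of a geodesic and accumulates on both of its endpoints.
\end{coro}

\begin{proof}
The geodesic flow of $M$ is transitive, so it has an orbit whose $\omega$-limit set is $T^1M$. Let $\xi$ be the forward endpoint of a lift of this orbit. All geodesics ending at $\xi$ are asymptotic and have the same $\omega$-limit set in $T^1M$, so none belongs to the proper closed invariant set $Y$. Hence $Z^+$ misses the dense set $\Gamma\xi$ and has empty interior. Reversing time, the same holds for $Z^-$. So $\dim Y\le2$, and the first two paragraphs of the proof of Theorem~\ref{teoC} apply.
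\end{proof}

This leaves one case in which our method says nothing about the shape of the invariant sets.

\begin{question}
Is there a quasi-geodesic homeomorphism of a closed hyperbolic 3-manifold with $Y=\cG$? If so, does the conclusion of Corollary~\ref{c.general} hold for it?
\end{question}

\end{document}
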